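\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S^{N-1}}
\newcommand{\hno}{\mathcal H^{N-1}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\e}{\varepsilon}
\newcommand{\f}{\mathcal F}
\newcommand{\tu}{\widetilde u_\nu}
\DeclareMathOperator{\dist}{dist}

\title[A short proof of homogenization for phase transitions]
{A short proof of the homogenization theorem in the gradient theory of phase transitions}
\author{Claude}
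\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A two-well energy for vector-valued phase fields is considered, with a potential that oscillates periodically on the scale of the transition layer.
Cristoferi, Fonseca, Hagerty and Popovici proved that its $\Gamma$-limit is an anisotropic perimeter.
A short proof of their theorem is given, under the original hypotheses.
The cell problem is moved from cubes to balls, and one finite family of balls then yields both the liminf and the limsup inequality, directly for every set of finite perimeter.
\end{abstract}

\maketitle

\section{Introduction}

In the van der Waals--Cahn--Hilliard theory \cite{CH}, a fluid with two stable phases in a container $\Omega\subset\R^N$ has the rescaled free energy
\[
\int_\Omega\Big[\frac1\e W(u)+\e|\nabla u|^2\Big]\dd x,
\]
where $W$ vanishes at the two phases and $\e$ measures the thickness of the layer between them.
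As $\e\to0$, this energy $\Gamma$-converges to a multiple of the area of the interface.
This is due to Modica and Mortola \cite{MM}, Modica \cite{Modica} and Sternberg \cite{Stern} for scalar $u$, and to Fonseca and Tartar \cite{FT} for vector-valued $u$.

A medium with periodic heterogeneities of size $\e$ is modeled by a potential $W(x/\e,u)$.
Cristoferi, Fonseca, Hagerty and Popovici \cite{CFHP,Err} showed that the limit is then an anisotropic perimeter, whose density $\sigma$ is given by a cell problem on large cubes.
Most of their work goes into the upper bound.
They construct rational orthonormal frames by Witt's theorem, show that a localized $\Gamma$-limit is a measure, and bound its density on polyhedra with rational normals.
They reach general sets by approximation, using Reshetnyak's theorem and the upper semi-continuity of $\sigma$, which rests on the Scorza-Dragoni theorem.
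The lower bound comes from a separate blow-up argument, and the continuity of $\sigma$ from convexity.

A second route is the localization method, combined with an integral representation theorem.
Ansini, Braides and Chiad\`o Piat \cite{ABC} used it for oscillations in the gradient term, and Morfe \cite{Morfe} built on their results in the random case.
Marziani \cite{Marz} followed this route for general integrands, including oscillating potentials.
Her setting is scalar, and the integrands are bounded from both sides by multiples of one homogeneous Modica--Mortola integrand, which is not assumed here.
For heterogeneities much finer than the layer a short argument was found by Wojtowytsch \cite{Woj}, and for much coarser ones we refer to \cite{CFG}.
In those two regimes the scales separate.

The purpose of this paper is to prove the theorem of \cite{CFHP} without rational directions, polyhedral approximation, Reshetnyak's theorem, abstract $\Gamma$-compactness or integral representation.
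The only external results are the textbook facts stated in Section \ref{sec:prel}.

\subsection{Statement of the main result}

Let $\Omega\subset\R^N$ be bounded and open, with Lipschitz boundary.
The hypotheses on $W:\R^N\times\R^d\to[0,\infty)$ are those of \cite{CFHP}:
\begin{itemize}
\item[(H0)] $W(\cdot,p)$ is $\Z^N$-periodic for every $p$;
\item[(H1)] $W(\cdot,p)$ is measurable for every $p$, and $W(y,\cdot)$ is continuous for a.e.\ $y$;
\item[(H2)] there are $a\ne b$ in $\R^d$ such that, for a.e.\ $y$, the zero set of $W(y,\cdot)$ is $\{a,b\}$;
\item[(H3)] $W(y,\cdot)\ge\widetilde W$ for a.e.\ $y$, where $\widetilde W:\R^d\to[0,\infty)$ is continuous and has zero set $\{a,b\}$;
\item[(H4)] $C_0^{-1}|p|^q-C_0\le W(y,p)\le C_0(1+|p|^q)$ for a.e.\ $y$ and all $p$, for some $C_0>0$ and $q\ge2$.
\end{itemize}
For $\e>0$, a map $u$ of class $H^1$ and a measurable subset $E$ of its domain, put
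\[
e_\e(u):=\frac1\e W\Big(\frac x\e,u\Big)+\e|\nabla u|^2,
\qquad \f_\e(u,E):=\int_E e_\e(u)\dd x.
\]
Let $\f_\e(u):=\f_\e(u,\Omega)$ on $H^1(\Omega;\R^d)$, and $\f_\e:=+\infty$ on the rest of $L^1(\Omega;\R^d)$.

\begin{definition}\label{def:sigma}
Fix $\rho\in C_c^\infty(B(0,1))$ with $\int\rho=1$.
For $\nu\in\Sph$ let $u_{0,\nu}(y)$ equal $a$ if $y\cdot\nu\le0$ and $b$ otherwise, and let $\tu:=\rho*u_{0,\nu}$.
Let $\mathcal Q_\nu$ be the set of open unit cubes that are centered at $0$ and have a face orthogonal to $\nu$.
Define
\[
g(\nu,T):=T^{1-N}\inf\big\{\f_1(u,TQ):\ Q\in\mathcal Q_\nu,\ u\in\tu+H^1_0(TQ;\R^d)\big\}
\]
and $\sigma(\nu):=\lim_{T\to\infty}g(\nu,T)$.
\end{definition}

If $u\in BV(\Omega;\{a,b\})$, the set $A:=\{u=a\}$ has finite perimeter in $\Omega$.
We write $\partial^*A$ for its reduced boundary in $\Omega$ and $\nu_A$ for its outer normal, and we set
\[
\f_0(u):=\int_{\partial^*A}\sigma(\nu_A)\dd\hno .
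\]
On the rest of $L^1(\Omega;\R^d)$ we set $\f_0:=+\infty$.

\begin{theorem}[\cite{CFHP,Err}]\label{thm:main}
Assume \textnormal{(H0)--(H4)}. Then the limit defining $\sigma$ exists, and $\sigma:\Sph\to[0,\infty)$ is continuous.
Moreover, for every sequence $\e_n\to0^+$:
\begin{itemize}
\item[(i)] if $\sup_n\f_{\e_n}(u_n)<\infty$, then a subsequence of $\{u_n\}$ converges in $L^1(\Omega;\R^d)$ to some $u\in BV(\Omega;\{a,b\})$;
\item[(ii)] $\f_{\e_n}$ $\Gamma$-converges to $\f_0$ in $L^1(\Omega;\R^d)$.
\end{itemize}
\end{theorem}

The proof rests on two observations.
The first is that the tiling argument usually employed to show that $\sigma$ exists works in any open set, and for any hyperplane, rational or not.
Applied to a ball and to its complement in a cube, it shows that $\sigma$ can be computed on balls with arbitrary centers (Proposition \ref{prop:ball}).
The second is that a single gluing inequality (Lemma \ref{lem:glue}), used in both directions, compares the energy with $\sigma$ on every ball in which $u$ is close to a flat jump (Proposition \ref{prop:flat}).
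Since a ball does not depend on $\nu$, the continuity of $\sigma$ follows at once.
Finitely many disjoint such balls cover most of $\partial^*A$, and summing over them gives the liminf inequality (Section \ref{sec:liminf}).
For the limsup inequality we mollify $u$ and then minimize the energy in the same balls (Section \ref{sec:limsup}).

The individual devices are classical.
Lemma \ref{lem:glue} is a form of De Giorgi's slicing method \cite{DG}.
Tiling by cubes moved to nearby lattice points is used in \cite[Lemma 4.1]{CFHP}; see also \cite{ABC}.
Large balls appear in the homogenization of perimeters in \cite{CT}.
Recovering an energy from Dirichlet problems on a fine cover is the idea behind the global method of Bouchitt\'e, Fonseca and Mascarenhas \cite{BFM}, and our lower bound is a covering version of the blow-up method \cite{FM}.
Upper bounds that start from a mollification of a general $BV$ map were obtained by Conti and De Lellis \cite{CDL} and by Poliakovsky \cite{Pol}.
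The compactness proof in Section \ref{sec:comp} is a variant of the one in \cite{Modica,FT}.
What we contribute is the way these devices are combined.

\section{Preliminaries}\label{sec:prel}

Balls $B(x,r)$ are open, and $\omega$ denotes the volume of the unit ball of $\R^{N-1}$, with $\omega=1$ if $N=1$.
We fix a radial $\kappa\in C_c^\infty(B(0,1))$ with $\kappa\ge0$ and $\int\kappa=1$, and put $\kappa_\e:=\e^{-N}\kappa(\cdot/\e)$.
We also fix $\theta\in C^\infty(\R;[0,1])$ with $\theta=0$ on $(-\infty,1/3]$ and $\theta=1$ on $[2/3,\infty)$.

\subsection{Finite nonnegative Radon measures}

We use the Vitali--Besicovitch covering theorem and the Lebesgue point theorem \cite[Theorem 2.19 and Corollary 2.23]{AFP}.

\begin{theorem}\label{thm:vitali}
Let $\mu$ be a finite nonnegative Radon measure on $\R^N$ with bounded support.
\begin{itemize}
\item[(i)] Suppose that a family of closed balls contains arbitrarily small balls centered at $\mu$-a.e.\ point. Then a countable disjoint subfamily covers $\mu$-almost all of $\R^N$.
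\item[(ii)] If $f\in L^1(\mu)$, then $\mu(B(x,r))^{-1}\int_{B(x,r)}f\dd\mu\to f(x)$ as $r\to0$, for $\mu$-a.e.\ $x$.
\end{itemize}
\end{theorem}

\subsection{Sets of finite perimeter}

Given $u\in BV(\Omega;\{a,b\})$, we always write $A:=\{u=a\}$ and $\mu(E):=\hno(E\cap\partial^*A)$ for Borel sets $E\subset\R^N$.
De Giorgi's structure theorem \cite[Theorem 3.59]{AFP} gives the following.

\begin{theorem}\label{thm:DG}
We have $\mu=|D\chi_A|$ in $\Omega$. For every $x\in\partial^*A$, as $r\to0$,
\[
\frac{\mu(B(x,r))}{r^{N-1}}\to\omega,\qquad
\frac1{r^N}\int_{B(x,r)}|u(y)-u_{0,\nu_A(x)}(y-x)|\dd y\to0 .
\]
\end{theorem}

Since $\Omega$ is bounded and Lipschitz, a bounded sequence in $BV(\Omega)$ has a subsequence converging in $L^1(\Omega)$ to an element of $BV(\Omega)$.
Moreover, every element of $BV(\Omega)$ has an extension $f\in BV(\R^N)$ with $|Df|(\partial\Omega)=0$; see \cite[Proposition 3.21 and Theorem 3.23]{AFP}.
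Truncating $f$ does not increase the measure $|Df|$.
Finally, for $f\in BV(\R^N)$ and compact $K$,
\begin{equation}\label{eq:moll}
\int_K\Big[\frac{|\kappa_\e*f-f|}{\e}+|\nabla(\kappa_\e*f)|\Big]\dd x
\le2|Df|\big(\{\dist(\cdot,K)<2\e\}\big);
\end{equation}
see \cite[Theorem 2.2 and Lemma 3.24]{AFP}.

\subsection{$\Gamma$-convergence}

Part (ii) of Theorem \ref{thm:main} means that two statements hold for each $u\in L^1(\Omega;\R^d)$.
Every sequence $u_n\to u$ in $L^1$ satisfies $\liminf_n\f_{\e_n}(u_n)\ge\f_0(u)$, and some sequence $u_n\to u$ in $L^1$ satisfies $\limsup_n\f_{\e_n}(u_n)\le\f_0(u)$.

\section{Preliminary technical results}

From now on $C$ is a constant, changing from line to line, that depends only on $N$, $d$, $W$, $\rho$, $\kappa$ and $\theta$.
We call a Lipschitz map $v:\R^N\to\R^d$ \emph{$\e$-regular} if $|v|\le L$ and $\e|\nabla v|\le L$, where
\[
L:=(|a|+|b|)\big(\|\rho\|_{L^1}+\|\nabla\rho\|_{L^1}+\|\theta'\|_{L^\infty}\|\nabla\kappa\|_{L^1}\big).
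\]
By (H4), such a map has $e_\e(v)\le C/\e$.
For a.e.\ $y$, all $p\in\R^d$, $|p'|\le L$ and $t\in[0,1]$, (H4) also gives
\begin{align}
W(y,tp+(1-t)p')+|p-p'|&\le C\big(1+W(y,p)\big),\label{eq:g1}\\
|p-p'|^2&\le C\big(|p-p'|+W(y,p)\big).\label{eq:g2}
\end{align}
Indeed, both are clear for $p$ in a bounded set, and for large $|p|$ the left-hand sides are at most $C|p|^q\le CW(y,p)$.

For a bounded open set $U$ and $v\in H^1(U;\R^d)$, let
\[
m_\e(v,U):=\inf\{\f_\e(w,U):\ w\in v+H^1_0(U;\R^d)\}.
\]
Elements of $H^1_0$ can be extended by zero. Hence, for disjoint open sets $U_1,\dots,U_k\subset U$,
\begin{equation}\label{eq:sub}
m_\e(v,U)\le\sum_i m_\e(v,U_i)+\f_\e\Big(v,U\setminus\bigcup_iU_i\Big).
\end{equation}
By (H0) and a change of variables,
\begin{equation}\label{eq:scale}
m_\e\big(v(\tfrac{\cdot}{\e}-z),\,\e(z+U)\big)=\e^{N-1}m_1(v,U)\qquad\text{for }z\in\Z^N.
\end{equation}

Throughout, $\delta\in(0,1)$, and for $B=B(x_0,r)$ we write $B^\delta:=B(x_0,(1-\delta)r)$.
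The first lemma bounds the cost of giving $u$ the boundary values of $v$.

\begin{lemma}\label{lem:glue}
Let $B=B(x_0,r)$, $S:=B\setminus B^\delta$ and $0<\e\le r$. If $u\in H^1(B;\R^d)$ and $v$ is $\e$-regular, then
\[
m_\e(v,B)\le\f_\e(u,B)+\f_\e(v,S)+C\delta r^{N-1}
+\frac{C}{\delta^2r}\Big(\e\f_\e(u,B)+\int_S|u-v|\dd x\Big).
\]
\end{lemma}

\begin{proof}
Cut $S$ into $k:=\lceil r/\e\rceil$ concentric shells $S_j$ of width $\delta r/k\ge\delta\e/2$.
Let $\varphi_j$ be the continuous function that equals $1$ on the ball enclosed by $S_j$, is affine in $|x-x_0|$ on $S_j$, and vanishes beyond $S_j$.
Then $|\nabla\varphi_j|\le2/(\delta\e)$.
The map $w_j:=v+\varphi_j(u-v)$ is admissible for $m_\e(v,B)$, so
\[
m_\e(v,B)\le\f_\e(u,B)+\f_\e(v,S)+\f_\e(w_j,S_j).
\]
By \eqref{eq:g1} and then \eqref{eq:g2},
\[
e_\e(w_j)\le C\Big(\frac1\e+e_\e(u)+\frac{|u-v|^2}{\delta^2\e}\Big)
\le\frac C\e\Big(1+\frac{\e\,e_\e(u)+|u-v|}{\delta^2}\Big).
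\]
Integrate over $S_j$ and average over $j$, using $1/k\le\e/r$ and $|S|\le C\delta r^N$.
\end{proof}

The second lemma gives an approximation whose energy is locally of the right order.

\begin{lemma}\label{lem:moll}
For every $u\in BV(\Omega;\{a,b\})$ there are $\e$-regular maps $v_\e$, converging to $u$ in $L^1(\Omega;\R^d)$ as $\e\to0$, such that
\[
\limsup_{\e\to0}\f_\e(v_\e,K\cap\Omega)\le C\mu(K)\qquad\text{for every compact }K\subset\overline\Omega .
\]
\end{lemma}

\begin{proof}
Extend $\chi_{\Omega\setminus A}$ to $f\in BV(\R^N;[0,1])$ with $|Df|(\partial\Omega)=0$, so that $|Df|(K)=\mu(K)$.
Put $f_\e:=\kappa_\e*f$ and $v_\e:=a+(b-a)\theta(f_\e)$.
Since $\e|\nabla f_\e|\le\|\nabla\kappa\|_{L^1}$, the map $v_\e$ is $\e$-regular and $\e|\nabla v_\e|^2\le C|\nabla f_\e|$.
In $\Omega$ we have $u=a+(b-a)\theta(f)$, whence $v_\e\to u$ in $L^1$.
The bounded function $W(x/\e,v_\e)$ vanishes unless $1/3<f_\e<2/3$, and at such points of $\Omega$ we have $|f_\e-f|>1/3$.
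Therefore
\[
e_\e(v_\e)\le C\big(\e^{-1}|f_\e-f|+|\nabla f_\e|\big)\qquad\text{a.e.\ in }\Omega,
\]
and \eqref{eq:moll} gives the claim.
\end{proof}

\begin{definition}
A map $u\in L^1(B;\R^d)$ is \emph{$(\delta,\nu)$-flat} in $B=B(x_0,r)$ if
\[
\int_B|u(x)-u_{0,\nu}(x-x_0)|\dd x\le\delta^3r^N .
\]
\end{definition}

\begin{lemma}\label{lem:cover}
Let $u\in BV(\Omega;\{a,b\})$ and let $s:\Sph\to[0,\infty)$ be continuous.
There is $M<\infty$ with the following property.
For every $\delta$ there are finitely many disjoint balls $B_i\subset\Omega$, of radii $r_i<\delta$, and vectors $\nu_i\in\Sph$, such that $u$ is $(\delta,\nu_i)$-flat in $B_i$ and, with $K:=\overline\Omega\setminus\bigcup_iB_i^\delta$,
\begin{equation}\label{eq:cover}
\sum_ir_i^{N-1}\le M,\qquad \mu(K)\le M\delta,\qquad
\Big|\int s(\nu_A)\dd\mu-\sum_i\omega s(\nu_i)r_i^{N-1}\Big|\le M\delta .
\end{equation}
\end{lemma}

\begin{proof}
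By Theorems \ref{thm:DG} and \ref{thm:vitali}(ii), the following holds for $\mu$-a.e.\ $x$ and all small enough $r<\delta$.
The ball $B=B(x,r)$ lies in $\Omega$, the map $u$ is $(\delta,\nu_A(x))$-flat in $B$, and
\begin{gather*}
\omega r^{N-1}\le2\mu(B),\qquad
\mu(\overline B\setminus B^\delta)\le N\omega\delta r^{N-1},\\
\Big|\int_Bs(\nu_A)\dd\mu-\omega s(\nu_A(x))r^{N-1}\Big|\le\delta r^{N-1}.
\end{gather*}
For the second inequality, note that $r^{1-N}\mu(\overline B\setminus B^\delta)\to\omega(1-(1-\delta)^{N-1})<N\omega\delta$.
By Theorem \ref{thm:vitali}(i), there are finitely many such balls $B_i=B(x_i,r_i)$ with disjoint closures and $\mu(\R^N\setminus\bigcup_i\overline{B_i})\le\delta$.
Put $\nu_i:=\nu_A(x_i)$ and sum the three inequalities over $i$.
The first gives $\omega\sum_ir_i^{N-1}\le2\mu(\Omega)$.
The second then gives $\mu(K)\le\delta+2N\delta\mu(\Omega)$.
The third bounds the last expression in \eqref{eq:cover} by $\delta\sum_ir_i^{N-1}+\mu(K)\max s$.
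\end{proof}

\section{Properties of the function $\sigma$}

Fix $\nu\in\Sph$ and $x_0\in\R^N$, and let $H:=x_0+\nu^\perp$ and $c:=1+\sqrt N$.
Let $z_\e\in\Z^N$ be the componentwise integer part of $x_0/\e$, so that $|\e z_\e-x_0|\le\sqrt N\e$.
The \emph{planar profile} associated with $(x_0,\nu)$ is
\[
h_\e(x):=\tu\Big(\frac x\e-z_\e\Big).
\]
It is $\e$-regular, and it equals $u_{0,\nu}(x-x_0)$ where $\dist(x,H)>c\e$.
In particular $h_\e\to u_{0,\nu}(\cdot-x_0)$ in $L^1_{\rm loc}$.
If $K$ is compact and $E_\e\subset\{\dist(\cdot,K)\le t_\e\}$ are measurable sets, with $t_\e\to0$, then
\begin{equation}\label{eq:thin}
\limsup_{\e\to0}\f_\e(h_\e,E_\e)\le C\,\hno(K\cap H).
\end{equation}
Indeed, integrating first in the direction $\nu$ gives
$\f_\e(h_\e,E_\e)\le C\hno(\{x\in H:\dist(x,K)\le t_\e+c\e\})$.
In the same way, testing with $\tu$ gives $g(\nu,T)\le C$.

\begin{lemma}\label{lem:tile}
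If $U$ is a bounded open set with $\hno(\partial U\cap H)=0$, then
\[
\limsup_{\e\to0}m_\e(h_\e,U)\le\hno(U\cap H)\,\liminf_{T\to\infty}g(\nu,T).
\]
\end{lemma}

\begin{proof}
Fix $Q\in\mathcal Q_\nu$ and $T\ge4c$, and let $\ell:=T+2c$.

\emph{Step 1.} We show that, for every $y\in\nu^\perp$,
\begin{equation}\label{eq:onetile}
m_1(\tu,y+\ell Q)\le\gamma\,\ell^{N-1},\qquad\text{where }\gamma:=T^{1-N}m_1(\tu,TQ)+\frac CT .
\end{equation}
Pick $z\in\Z^N$ with $|z-y|\le\sqrt N$.
The function $\psi:=(1-\dist(\cdot,z+TQ))^+$ vanishes outside $y+\ell Q$.
So the map $w:=\psi\,\tu(\cdot-z)+(1-\psi)\tu$ equals $\tu$ on $\partial(y+\ell Q)$, and it equals $\tu(\cdot-z)$ in $z+TQ$.
By \eqref{eq:sub} and \eqref{eq:scale},
\[
m_1(\tu,y+\ell Q)=m_1(w,y+\ell Q)\le m_1(\tu,TQ)+\f_1\big(w,(y+\ell Q)\setminus(z+TQ)\big).
\]
We have $e_1(w)\le C$.
Since $|z\cdot\nu|\le\sqrt N$, the maps $\tu$ and $\tu(\cdot-z)$ take the same value, $a$ or $b$, on each side of the slab $\{|x\cdot\nu|\le c\}$.
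Thus $e_1(w)=0$ outside this slab.
Since $T\ge4c$, the slab meets the two cubes in sets of volume $2c\ell^{N-1}$ and $2cT^{N-1}$.
The last term is therefore at most $C(\ell^{N-1}-T^{N-1})\le C\ell^{N-1}/T$, which proves \eqref{eq:onetile}.

\emph{Step 2.} Let $y$ run through the lattice in $\nu^\perp$ generated by the edges of $\ell Q$ orthogonal to $\nu$.
The cubes $P=\e(z_\e+y+\ell Q)$ are disjoint.
Up to a null set they fill a slab that contains $H$, and outside this slab $e_\e(h_\e)=0$.
By \eqref{eq:scale} and \eqref{eq:onetile}, each of them satisfies
\[
m_\e(h_\e,P)\le\gamma(\e\ell)^{N-1}=\gamma\,\hno(P\cap H).
\]
Apply \eqref{eq:sub} to the cubes contained in $U$.
Any other cube that meets $U$ also meets $\partial U$, so
\[
m_\e(h_\e,U)\le\gamma\,\hno(U\cap H)+\f_\e\big(h_\e,\{\dist(\cdot,\partial U)\le\sqrt N\e\ell\}\big).
\]
The last term tends to $0$ by \eqref{eq:thin}.
It remains to take the infimum of $\gamma$ over $Q$, and then the lower limit as $T\to\infty$.
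\end{proof}

\begin{proposition}\label{prop:ball}
The limit $\sigma(\nu)$ exists and is finite. For every ball $B=B(x_0,r)$,
\[
\lim_{\e\to0}m_\e(h_\e,B)=\omega\sigma(\nu)r^{N-1}.
\]
\end{proposition}

\begin{proof}
Let $Q\in\mathcal Q_\nu$.
When $x_0=0$, \eqref{eq:scale} gives $g(\nu,1/\e)\le m_\e(h_\e,Q)$.
Lemma \ref{lem:tile} with $U=Q$ then yields $\limsup_Tg(\nu,T)\le\liminf_Tg(\nu,T)\le C$, which is the first claim.

Now let $x_0$ be arbitrary.
Lemma \ref{lem:tile} with $U=B$ gives the upper bound.
For the lower bound, put $s_\e:=3r+2\sqrt N\e$ and consider the cubes
\[
D:=x_0+3rQ,\qquad D_\e:=\e z_\e+s_\e Q,
\]
which satisfy $\overline B\subset D\subset D_\e$. By \eqref{eq:scale} and \eqref{eq:sub},
\[
s_\e^{N-1}g(\nu,s_\e/\e)\le m_\e(h_\e,D_\e)
\le m_\e(h_\e,B)+m_\e(h_\e,D\setminus\overline B)+\f_\e(h_\e,D_\e\setminus D).
\]
The last term tends to $0$, by \eqref{eq:thin} with $K=\partial D$.
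Lemma \ref{lem:tile} with $U=D\setminus\overline B$ therefore gives
\[
(3r)^{N-1}\sigma(\nu)\le\liminf_{\e\to0}m_\e(h_\e,B)+\big((3r)^{N-1}-\omega r^{N-1}\big)\sigma(\nu).\qedhere
\]
\end{proof}

The next statement is the local form of both halves of the $\Gamma$-convergence.

\begin{proposition}\label{prop:flat}
Let $u$ be $(\delta,\nu)$-flat in $B=B(x_0,r)$, and let $S:=B\setminus B^\delta$.
\begin{itemize}
\item[(i)] If $\e_n\to0^+$, $u_n\in H^1(B;\R^d)$ and $u_n\to u$ in $L^1(B;\R^d)$, then
\[
\liminf_{n\to\infty}\f_{\e_n}(u_n,B)\ge(\omega\sigma(\nu)-C\delta)r^{N-1}.
\]
\item[(ii)] If $v_\e$ is $\e$-regular and $v_\e\to u$ in $L^1(B;\R^d)$, then
\[
\limsup_{\e\to0}\big[m_\e(v_\e,B)-\f_\e(v_\e,S)\big]\le(\omega\sigma(\nu)+C\delta)r^{N-1}.
\]
\end{itemize}
\end{proposition}

\begin{proof}
By \eqref{eq:thin} with $K=\overline S$, and by flatness,
\begin{equation}\label{eq:shell}
\limsup_{\e\to0}\f_\e(h_\e,S)\le C\delta r^{N-1},\qquad
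\limsup_{\e\to0}\frac1{\delta^2r}\int_S|h_\e-u|\dd x\le\delta r^{N-1}.
\end{equation}

(i) Passing to a subsequence, we may assume that $\f_{\e_n}(u_n,B)$ has a finite limit $\lambda$.
Apply Lemma \ref{lem:glue} with $(u_n,h_{\e_n})$ in place of $(u,v)$, and let $n\to\infty$.
By Proposition \ref{prop:ball} and \eqref{eq:shell}, we get $\omega\sigma(\nu)r^{N-1}\le\lambda+C\delta r^{N-1}$.

(ii) Choose $w_\e\in h_\e+H^1_0(B^\delta;\R^d)$ with $\f_\e(w_\e,B^\delta)\le m_\e(h_\e,B^\delta)+\e$, and extend it by $h_\e$ to $S$.
By Proposition \ref{prop:ball} for the ball $B^\delta$, and by \eqref{eq:shell},
\[
\limsup_{\e\to0}\f_\e(w_\e,B)\le(\omega\sigma(\nu)+C\delta)r^{N-1}.
\]
Apply Lemma \ref{lem:glue} with $(w_\e,v_\e)$ in place of $(u,v)$.
Since $w_\e=h_\e$ on $S$ and $v_\e\to u$, the second bound in \eqref{eq:shell} controls the integral over $S$, and the claim follows.
\end{proof}

\begin{corollary}\label{cor:cont}
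The function $\sigma$ is continuous.
\end{corollary}

\begin{proof}
Fix $\delta$ and let $B:=B(0,1)$.
If $|\nu-\nu'|$ is small enough, depending only on $N$, $|b-a|$ and $\delta$, then $u_{0,\nu'}$ is $(\delta,\nu)$-flat in $B$.
Apply Proposition \ref{prop:flat}(ii) to the planar profile $v_\e$ associated with $(0,\nu')$.
Here $m_\e(v_\e,B)\to\omega\sigma(\nu')$ by Proposition \ref{prop:ball}, and $\limsup_\e\f_\e(v_\e,S)\le C\delta$ by \eqref{eq:thin}.
Hence $\sigma(\nu')\le\sigma(\nu)+C\delta$, and $\nu$ and $\nu'$ can be exchanged.
\end{proof}

\section{Compactness}\label{sec:comp}

\begin{proposition}\label{prop:comp}
If $\e_n\to0^+$ and $\sup_n\f_{\e_n}(u_n)<\infty$, then a subsequence of $\{u_n\}$ converges in $L^1(\Omega;\R^d)$ to some $u\in BV(\Omega;\{a,b\})$.
\end{proposition}

\begin{proof}
The function $\Phi(p):=\theta(|p-a|/|b-a|)$ is smooth, with $\Phi(a)=0$ and $\Phi(b)=1$.
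For every $\eta>0$ there is $C_\eta$ such that, for a.e.\ $y$ and all $p$,
\begin{align}
|\nabla\Phi(p)|^2+\Phi(p)(1-\Phi(p))&\le CW(y,p),\label{eq:c1}\\
|p-a-(b-a)\Phi(p)|&\le\eta+C_\eta W(y,p).\label{eq:c2}
\end{align}
Indeed, the left-hand side of \eqref{eq:c1} is supported in a compact set on which $\widetilde W>0$.
The left-hand side of \eqref{eq:c2} is less than $\eta$ near $a$ and $b$.
It is controlled by (H4) for large $|p|$, and by (H3) on the remaining compact set.

Let $f_n:=\Phi(u_n)$ and $W_n:=W(\cdot/\e_n,u_n)$.
By \eqref{eq:c1}, $|\nabla f_n|\le C\sqrt{W_n}\,|\nabla u_n|\le Ce_{\e_n}(u_n)$.
So, along a subsequence, $f_n\to f$ in $L^1(\Omega)$ with $f\in BV(\Omega;[0,1])$.
Now $\int_\Omega W_n\le\e_n\f_{\e_n}(u_n)\to0$.
Hence \eqref{eq:c1} gives $f\in\{0,1\}$ a.e., and \eqref{eq:c2} gives $u_n\to a+(b-a)f$ in $L^1(\Omega;\R^d)$.
\end{proof}

\section{Liminf inequality}\label{sec:liminf}

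\begin{proposition}\label{prop:liminf}
If $\e_n\to0^+$ and $u_n\to u$ in $L^1(\Omega;\R^d)$, then $\liminf_n\f_{\e_n}(u_n)\ge\f_0(u)$.
\end{proposition}

\begin{proof}
Passing to a subsequence, we may assume that the energies are bounded.
Then $u\in BV(\Omega;\{a,b\})$ by Proposition \ref{prop:comp}.
Take the balls of Lemma \ref{lem:cover} with $s=\sigma$.
By Proposition \ref{prop:flat}(i) and \eqref{eq:cover},
\[
\liminf_{n\to\infty}\f_{\e_n}(u_n)\ge\sum_i(\omega\sigma(\nu_i)-C\delta)r_i^{N-1}\ge\f_0(u)-CM\delta .
\]
Since $M$ does not depend on $\delta$, we may let $\delta\to0$.
\end{proof}

\section{Limsup inequality}\label{sec:limsup}

\begin{proposition}\label{prop:limsup}
If $\e_n\to0^+$ and $u\in BV(\Omega;\{a,b\})$, then there are $u_n\in H^1(\Omega;\R^d)$ with $u_n\to u$ in $L^1(\Omega;\R^d)$ and $\limsup_n\f_{\e_n}(u_n)\le\f_0(u)$.
\end{proposition}

\begin{proof}
Let $v_\e$ be given by Lemma \ref{lem:moll}.
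Fix $\delta$, and let $B_i$ and $K$ be given by Lemma \ref{lem:cover} with $s=\sigma$.
Define $w_\e\in H^1(\Omega;\R^d)$ by replacing $v_\e$, in each $B_i$, with a competitor for $m_\e(v_\e,B_i)$ whose energy is within $\e$ of the infimum.
Then, as $\e\to0$,
\[
\f_\e(w_\e)\le\sum_i\big[m_\e(v_\e,B_i)-\f_\e(v_\e,B_i\setminus B_i^\delta)\big]+\f_\e(v_\e,K\cap\Omega)+o(1).
\]
By Proposition \ref{prop:flat}(ii), Lemma \ref{lem:moll} and \eqref{eq:cover},
\begin{equation}\label{eq:up1}
\limsup_{\e\to0}\f_\e(w_\e)\le\sum_i(\omega\sigma(\nu_i)+C\delta)r_i^{N-1}+C\mu(K)\le\f_0(u)+CM\delta .
\end{equation}
The balls have total volume at most $C\delta\sum_ir_i^{N-1}\le CM\delta$, and $w_\e=v_\e$ outside them.
So \eqref{eq:g1} gives $\|w_\e-v_\e\|_{L^1(\Omega)}\le CM\delta+C\e\f_\e(w_\e)$, and hence
\begin{equation}\label{eq:up2}
\limsup_{\e\to0}\|w_\e-u\|_{L^1(\Omega)}\le CM\delta .
\end{equation}
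Write $w^j_\e$ for the maps obtained with $\delta=1/j$, $j\ge2$.
By \eqref{eq:up1} and \eqref{eq:up2}, there are $n_2<n_3<\cdots$ such that, for $n\ge n_j$, both $\f_{\e_n}(w^j_{\e_n})-\f_0(u)$ and $\|w^j_{\e_n}-u\|_{L^1(\Omega)}$ are at most $(CM+1)/j$.
Take $u_n:=w^j_{\e_n}$ for $n_j\le n<n_{j+1}$, and $u_n:=a$ for $n<n_2$.
\end{proof}

If $\f_0(u)=+\infty$, the constant sequence is a recovery sequence.
Theorem \ref{thm:main} thus follows from Proposition \ref{prop:ball}, Corollary \ref{cor:cont}, and Propositions \ref{prop:comp}, \ref{prop:liminf} and \ref{prop:limsup}.

\begin{remark}
The proof of Proposition \ref{prop:ball} shows that $T^{1-N}m_1(\tu,TQ)\to\sigma(\nu)$ for each fixed $Q\in\mathcal Q_\nu$, so the infimum over cubes in Definition \ref{def:sigma} can be dropped.
Also, $\f_\e$ does not involve $\rho$, so neither does its $\Gamma$-limit.
Evaluating $\f_0$ on flat jumps shows that $\sigma$ is independent of $\rho$.
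\end{remark}

\end{document}
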